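# Aztec dungeons and a recurrence of period six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu proved Propp's conjecture that the number of tilings of an Aztec dungeon is a power of 13 or twice a power of 13, together with a weighted refinement. We give a short, self-contained proof of the weighted theorem that can be checked by hand. Graphical condensation reduces it to a scalar recurrence of period six, which in the unweighted case runs through $1,\frac12,\frac32,\frac{13}2,5,4$. The same method proves Ciucu's other dungeon theorems and his theorem on powers of 3.

## 1. Introduction

Draw all altitudes in the triangular lattice. This cuts the plane into $30^\circ$–$60^\circ$–$90^\circ$ triangles. A *tile* is a union of two triangles that share a side. Its weight is

- $x$ if they share a short leg (an obtuse triangle),
- $y$ if they share a long leg (an equilateral triangle),
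- $1$ if they share a hypotenuse (a kite).

For a region $D$, let $T(D)$ be the sum, over all tilings of $D$, of the product of the tile weights.

Take one side of the lattice triangles to be horizontal. The horizontal and vertical lines then form rectangles of six triangles each. Rescale the axes so that these become $2\times2$ squares, called *boxes*, with corners in $(2\mathbb Z)^2$ and a vertex of the triangular lattice at the origin. A box corner $(p,q)$ is a *node* if $p+q\equiv0\pmod 4$, and a *cross* otherwise. Twelve triangles meet at a node and four at a cross.

All distances below are $\ell^1$-distances. An *Aztec dungeon* of order $n$ is the union of the boxes whose centres lie within distance $2n$ of a given box corner. Its convex corners lie at distance $2n+2$. The dungeon is called $D_n$ if these are crosses, and $E_n$ if they are nodes.

Put
$$s=x^2+y^2,\qquad P=s^3+2xs+1,$$
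and let $\delta_n$ be $1$ if $n\equiv1\pmod3$ and $0$ otherwise.

**Theorem 1** (Ciucu [1, Theorem 3.1]). *For all $n\ge0$,*
$$T(D_n)=y^{2n(n+1)}\left(\frac{x^2P}{y^2}\right)^{\lfloor n^2/3\rfloor}s^{\delta_n}.$$
*In particular, $D_n$ has $2^{\delta_n}13^{\lfloor n^2/3\rfloor}$ tilings.*

Ciucu states this as six initial values and the recurrence
$$T(D_{n+1})=x^{8n-16}y^{16n-20}P^{4n-8}\,T(D_{n-5}).$$
The initial values printed in the arXiv version of [1] omit the factor $y^{4n}$ of the forced boundary tiles, although his recurrence and his equation (3.3) include it. The formula above restores this factor.

### Previous proofs

Ciucu converts the dungeon into a weighted Aztec diamond and applies domino shuffling [9], a case of his General Complementation Theorem. He uses Maple to show that the twelfth iterate of a rational map on $4\times4$ matrices returns a multiple of the starting matrix. He also uses it to multiply out the factors from the twelve steps.

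Ciucu and Lai [2] reproved the unweighted count for $E_n$ in their work on hexagonal dungeons. They apply Kuo's condensation [5] to two three-parameter families of regions, derive five recurrences for each family, and check an explicit formula against them by cases. Lai [7] gave a weighted refinement of that work, and Lai and Musiker [8] placed dungeons in the cluster algebra of the $dP_3$ quiver. These papers also treat regions that we do not consider.

### What is new

The new step is Section 4. Condensation closes up on five sequences, and two ratios of these sequences satisfy
$$\sigma_k\sigma_{k-2}=1+\tau_{k-1},\qquad \tau_k\tau_{k-2}=1+\sigma_{k-1}^2 .$$
This is the rank-two recurrence of type $B_2$ of Fomin and Zelevinsky [4], which has period six. The proof needs no computer algebra, no shuffling, no multi-parameter family of regions, and no formula known in advance.

Sections 2 and 3 contain known tools: Kuo's identity, and Ciucu's reduction to a diamond by the urban renewal of Kuperberg and Propp [9]. We prove both in full, so no result is quoted. Condensation with other periodic weights was used by Kuo [5] for fortresses, and by Di Francesco and Soto-Garrido [3].

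The proof of Theorem 1 ends in Section 4. Sections 5–7 obtain Remark 3.7 and Theorems 3.10, 3.8 and 8.1 of [1]. We neither use nor reprove the General Complementation Theorem.

## 2. Condensation

For a weighted graph $G$, let $M(G)$ be the total weight of its perfect matchings.

Give arbitrary weights to the edges of the square grid on $(\mathbb Z+\frac12)^2$. The *diamond* of order $k$ centred at $(p,q)\in\mathbb Z^2$ is the subgraph induced by the vertices within distance $k$ of $(p,q)$. Let $Z_k(p,q)$ be the total weight of its perfect matchings, with $Z_0=Z_{-1}=1$. Its *tips* are its top, bottom, rightmost and leftmost edges, of weights $w_N,w_S,w_E,w_W$.

**Lemma 2** (Kuo). *For $k\ge1$,*
$$\begin{aligned}Z_k(p,q)Z_{k-2}(p,q)={}&w_Nw_S\,Z_{k-1}(p-1,q)Z_{k-1}(p+1,q)\\&+w_Ew_W\,Z_{k-1}(p,q-1)Z_{k-1}(p,q+1).\end{aligned}$$

*Proof.* The case $k=1$ is clear. Let $k\ge2$, take $(p,q)=(0,0)$, and treat the weights as indeterminates. Let $v_1=(\frac12,k-\frac12)$, and let $v_2,v_3,v_4$ be its images under successive counterclockwise quarter-turns. Write $M_I$ for the matching sum after deleting the $v_i$ with $i\in I$. We claim that
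$$M_\varnothing M_{1234}=M_{12}M_{34}+M_{23}M_{41}.\tag{1}$$

In each product, superimpose the two matchings. The result consists of doubled edges, some number $c$ of even cycles, and two disjoint paths ending at the $v_i$. By planarity, each path joins cyclically consecutive $v_i$. These have opposite colours, so both paths have odd length. Such a configuration arises $2^c$ times on the left of (1). It arises $2^c$ times in the product on the right that pairs the $v_i$ as the paths do, and never in the other. This proves (1).

Deleting $v_1$ forces a staircase of $k-1$ vertical edges along the northwest side. If $v_2$ is present, it also forces the left tip. Let $f_1$ be the weight of the staircase, and define $f_2,f_3,f_4$ by rotation. Then
$$M_{1234}=f_1f_2f_3f_4\,Z_{k-2}(0,0),\qquad M_{12}=f_1f_2\,w_S\,Z_{k-1}(1,0),$$
and $M_{23},M_{34},M_{41}$ follow by rotation. Substitute in (1) and cancel $f_1f_2f_3f_4$. ∎

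## 3. From dungeons to diamonds

Call a unit square of the grid a *cell* if it is centred at a box centre or a box corner. Every edge lies on exactly one cell. Weight the edges as follows.

| centre of the cell | horizontal edges | vertical edges |
|---|---|---|
| box centre | $y$ | $x$ |
| node | $1$ | $0$ |
| cross | $x/s$ | $y/s$ |

**Lemma 3.** *If $D_n$ is centred at $c$, then $T(D_n)=s^{n^2}Z_{2n}(c)$.*

*Proof.* Tilings are perfect matchings of the dual graph, which we first describe.

The box $[0,2]^2$ contains the parallelogram with vertices $(0,0)$, $(2,\frac23)$, $(2,2)$, $(0,\frac43)$. Its diagonals cut it into four *inner* triangles. The two remaining *outer* triangles lie at the crosses $(2,0)$ and $(0,2)$. Represent the lower, right, upper and left inner triangles by the grid vertices
$$(\tfrac32,\tfrac12),\quad(\tfrac32,\tfrac32),\quad(\tfrac12,\tfrac32),\quad(\tfrac12,\tfrac12),$$
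respectively. Extend this to all boxes by reflecting in their sides. The dual graph then has the following edges.

- The inner triangles of a box form the cell at its centre, with the weights in the table.
- The left and right inner triangles share hypotenuses with their mirror images. These give the horizontal edges of the cells at nodes.
- The four outer triangles at a cross form a 4-cycle, with horizontal weights $x$ and vertical weights $y$. Each is joined by an edge of weight $1$ to one inner triangle, its *partner*. The four partners are the corners of the cell at that cross.

Delete the four outer triangles at a cross, and join their partners by the cell in the table. This operation (urban renewal) divides $M$ by $s$. To see this, fix the set of partners covered by the edges being replaced, and compare the local contributions:

| partners covered | before | after |
|---|---|---|
| none | $x^2+y^2$ | $1$ |
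| two horizontal neighbours | $x$ | $x/s$ |
| two vertical neighbours | $y$ | $y/s$ |
| all four | $1$ | $(x^2+y^2)/s^2$ |

No other set can occur.

The inner triangles of $D_n$ are the grid vertices within distance $2n$ of $c$, together with one more vertex next to each convex corner. The outer triangle at a convex corner has that vertex as its only neighbour, so we may remove both as a forced kite. The other crosses of $D_n$ are the $n^2$ crosses within distance $2n-2$ of $c$, and each has all four of its outer triangles. Urban renewal at these crosses leaves the diamond of order $2n$. ∎

## 4. Proof of Theorem 1

We may assume $x,y>0$. Every diamond has a matching by horizontal edges, so every $Z_k(p,q)$ is positive.

### Five sequences

The weights are invariant under translation by $(2,\pm2)$ and under reflection in the axes. So there are only five kinds of centre: nodes, crosses, and the three other parity classes. Write $R_k$, $H_k$, $K_k$ for $Z_k(p,q)$ when $(p,q)$ is (odd, odd), (odd, even), (even, odd), respectively.

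The tips of a diamond of order $k\geq1$ lie on the cells at $(p,q\pm\ell)$ and $(p\pm\ell,q)$, where $\ell\in\{k-1,k\}$ has the parity of $p+q$.

If $p$ and $q$ are even, these four points are all nodes for one kind of centre, and all crosses for the other. Write $U_k$ for $Z_k(p,q)$ in the first case and $W_k$ in the second. Replacing $k$ by $k-2$ at a fixed centre exchanges the two cases.

If $p$ and $q$ are odd, the four points are box centres. If $p+q$ is odd, two opposite points are box centres, and the other two are a node and a cross.

Lemma 2 therefore gives the following for $k\ge1$.

| | $w_Nw_S$ | $w_Ew_W$ | identity |
|---|---|---|---|
| (a) | $1$ | $0$ | $U_kW_{k-2}=H_{k-1}^2$ |
| (b) | $x^2/s^2$ | $y^2/s^2$ | $s^2W_kU_{k-2}=x^2H_{k-1}^2+y^2K_{k-1}^2$ |
| (c) | $y^2$ | $x^2$ | $R_kR_{k-2}=y^2K_{k-1}^2+x^2H_{k-1}^2$ |
| (d) | $y^2$ | $0$ | $H_kH_{k-2}=y^2U_{k-1}W_{k-1}$ |
| (e) | $x/s$ | $x^2$ | $K_kK_{k-2}=(x/s)R_{k-1}^2+x^2U_{k-1}W_{k-1}$ |

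All five sequences equal $1$ at $k=-1$ and $k=0$.

### Period six

The key point is that (b) and (c) have the same right side. Put
$$\sigma_k=\frac{yK_k}{xH_k},\qquad \tau_k=\frac{R_k^2}{xs\,U_kW_k}.$$
Divide (e) by (d), and divide the square of (c) by the product of (a) and (b). This gives
$$\sigma_k\sigma_{k-2}=1+\tau_{k-1},\qquad \tau_k\tau_{k-2}=1+\sigma_{k-1}^2.\tag{2}$$

From $s=x^2+y^2$ we have the three identities
$$(1+xs)^2+y^2s^2=P,\qquad xP+y^2s=(1+xs)(x+s^2),\qquad (x+s^2)^2+y^2=sP.$$
Using them in turn in (2), we find that $\sigma_{-1},\tau_0,\sigma_1,\tau_2,\dots$ begins
$$\frac yx,\quad\frac1{xs},\quad\frac{1+xs}{ys},\quad\frac{xP}{y^2s},\quad\frac{x+s^2}{y},\quad\frac{s^2}{x},\quad\frac yx,\quad\frac1{xs}.\tag{3}$$
The first two terms have returned, so the sequence has period six.

### The formula

For $k\ge1$, multiply (a) at $k+2$ by (b) at $k$:
$$s^2\,U_{k+2}U_{k-2}W_k^2=x^2(1+\sigma_{k-1}^2)(H_{k+1}H_{k-1})^2 .$$
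By (d), this says
$$s^2\,\frac{U_{k+2}U_{k-2}}{U_k^2}=x^2y^4(1+\sigma_{k-1}^2).\tag{4}$$

The box corners at distance $2n$ from the centre of $D_n$ are nodes, so Lemma 3 reads $T(D_n)=s^{n^2}U_{2n}$. Thus $T(D_0)=1$ and $T(D_1)=sH_1^2=y^4s$. For $n\ge1$, equations (3) and (4) give
$$\frac{T(D_{n+1})T(D_{n-1})}{T(D_n)^2}=x^2y^4(1+\sigma_{2n-1}^2)=\begin{cases}y^4s,&n\equiv0\pmod 3,\\ x^2y^2P/s^2,&n\equiv1\pmod 3,\\ x^2y^2Ps,&n\equiv2\pmod 3.\end{cases}$$

For $n\equiv0,1,2$, the second differences of $\lfloor n^2/3\rfloor$ are $0,1,1$, and those of $\delta_n$ are $1,-2,1$. So the formula in Theorem 1 has the same quotients, and it has the same two initial values. This proves Theorem 1. ∎

## 5. Two complements

### Oriented tiles

Give the two orientations of the equilateral tile the weights $y$ and $z$. Then Theorem 1 holds with $y^2$ replaced by $yz$ throughout [1, Remark 3.7].

Indeed, each triangle lies in exactly one possible equilateral tile. Colour it by the orientation of that tile. A half-turn of the dungeon exchanges the colours, so they occur equally often. Kites and obtuse tiles cover one triangle of each colour. Hence every tiling uses the two orientations equally often.

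### The dungeons $E_n$

The case $x=y=1$ of the following is [1, Theorem 3.10].

**Theorem 4.** *For $n\ge0$,*
$$T(E_n)=y^{2n(n+1)}\left(\frac{x^2P}{y^2}\right)^{\lfloor (n+1)^2/3\rfloor}s^{\delta_n}.$$

*Proof.* At each cross at distance $2n$ from the centre, complete the 4-cycle of outer triangles, and give each added triangle its partner as a pendant vertex. The pendant edges are forced, so $M$ is unchanged. The added partners are exactly the grid vertices at distance $2n+1$ that were missing. Urban renewal at all $(n+1)^2$ crosses now gives
$$T(E_n)=s^{(n+1)^2}W_{2n+1}.$$
Use this equation to define $T(E_{-1})$, so that $T(E_{-1})=T(E_0)=1$.

Multiplying (b) at $2n+3$ by (a) at $2n+1$, and using (d), we get
$$\frac{T(E_{n+1})T(E_{n-1})}{T(E_n)^2}=x^2y^4(1+\sigma_{2n+2}^2)\qquad(n\ge0).$$
The sequence $\tau_{-1},\sigma_0,\tau_1,\dots$ starts with $1/(xs),\,y/x$. By (2), it runs through the cycle (3) backwards. So for $n\equiv0,1,2\pmod3$ the quotients are $x^2y^2Ps$, $x^2y^2P/s^2$, $y^4s$. The stated formula has the same quotients and initial values. ∎

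## 6. Eight parameters

Turn a diamond of order $k$ by $45^\circ$. Its edges form a $2k\times2k$ array whose corner entries are the tips. Given an infinite weight matrix, let $Z_k[I,J]$ be the matching sum of the diamond with rows $2I+1,\dots,2I+2k$ and columns $2J+1,\dots,2J+2k$. In terms of the corner entries of this array, Lemma 2 reads
$$\begin{aligned}Z_k[I,J]\,Z_{k-2}[I+1,J+1]={}&w_{NE}w_{SW}\,Z_{k-1}[I,J]\,Z_{k-1}[I+1,J+1]\\&+w_{NW}w_{SE}\,Z_{k-1}[I,J+1]\,Z_{k-1}[I+1,J].\end{aligned}\tag{5}$$
In this section and the next, all edges of weight zero are parallel. We take the other weights positive, so all the matching sums are positive.

**Theorem 5** ([1, Theorem 3.8], in closed form). *Extend the matrix*
$$\begin{pmatrix}a&d&d&a\\ e&0&g&e\\ f&h&0&f\\ b&c&c&b\end{pmatrix}$$
*periodically. Put $A_k=Z_k[0,0]$ and $Q=abgh+acfg+bdeh+2cdef$. For $m\ge0$,*
$$A_{2m}=(gh)^{-m}(abgh)^{\lfloor (m^2+m+1)/3\rfloor}(2cdef)^{\lfloor m^2/3\rfloor}Q^{\lfloor (m+1)^2/3\rfloor},$$
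$$A_{2m+1}=(de)^{m+1}(gh)^mA_{2m}.$$

*Proof.* Put $A'_k=Z_k[1,1]$, $C_k=Z_k[0,1]$ and $C'_k=Z_k[1,0]$. Let $u_k=A_kA'_k$ and $v_k=C_kC'_k$. Writing $u=u_{k-1}$ and $v=v_{k-1}$, equation (5) gives:

| | $A_kA'_{k-2}$ | $A'_kA_{k-2}$ | $C_kC'_{k-2}$ | $C'_kC_{k-2}$ |
|---|---|---|---|---|
| $k$ odd | $de\,u$ | $cf\,u$ | $de\,u+ag\,v$ | $cf\,u+bh\,v$ |
| $k$ even | $ab(u+v)$ | $gh\,u$ | $cd(u+v)$ | $ef(u+v)$ |

Let $r_k=v_k/u_k$, $\alpha=ag/(de)$ and $\beta=bh/(cf)$. Then
$$r_kr_{k-2}=\begin{cases}(1+\alpha r_{k-1})(1+\beta r_{k-1}),&k\text{ odd},\\ (1+r_{k-1})/(\alpha\beta),&k\text{ even}.\end{cases}$$
With $\rho=2+\alpha+\beta+\alpha\beta=Q/(cdef)$, the terms $r_{-1},\dots,r_6$ are
$$1,\quad1,\quad(1+\alpha)(1+\beta),\quad\frac{\rho}{\alpha\beta},\quad\frac{(2+\alpha)(2+\beta)}{\alpha\beta},\quad\frac2{\alpha\beta},\quad1,\quad1.$$
So the period is again six. Also $1+r_1=\rho$, $\;1+r_3=2\rho/(\alpha\beta)$ and $1+r_5=2$.

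For $m\ge1$, the odd row gives $u_{2m+1}u_{2m-1}=cdef\,u_{2m}^2$. Multiplying the entries for $A_{2m+2}A'_{2m}$ and $A'_{2m}A_{2m-2}$, we therefore get
$$\frac{A_{2m+2}A_{2m-2}}{A_{2m}^2}=abcdefgh\,(1+r_{2m+1}).$$
For $m\equiv0,1,2\pmod3$, this equals $abgh\,Q$, $\;2cdef\,Q$, $\;2abcdefgh$. Together with $A_0=1$ and $A_2=abQ$, it proves the first formula.

Multiplying the entries for $A_{2m+1}A'_{2m-1}$ and $A'_{2m}A_{2m-2}$ gives
$$A_{2m+1}/A_{2m}=degh\cdot A_{2m-1}/A_{2m-2}.$$
Since $A_1=de$, the second formula follows. ∎

## 7. Powers of 3

Let $\varepsilon_i$ be $1$ if $i\equiv0,1,2,3\pmod{10}$ and $0$ otherwise. Blum's graph $B_n$ is the diamond of order $n$ whose $2\times2$ block of weights in position $(I,J)$, for $0\le I,J<n$, is
$$\begin{pmatrix}\varepsilon_{1-I-J}&1\\1&\varepsilon_{I+J-2}\end{pmatrix}.$$
This is the $20\times20$ pattern displayed in [1, Section 8].

Blum conjectured that $M(B_n)$ is always a power of 3 or twice a power of 3. Ciucu proved this with thirty computer iterations on a $20\times20$ matrix. Lai [6] gave another proof, also based on shuffling.

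**Theorem 6** ([1, Theorem 8.1]). *We have $M(B_n)=b_m$ for $5m-2\le n\le5m+1$, and $M(B_{5m+2})=e_m$. The values for $0\le m\le5$ are in the table below, and*
$$b_{m+6}=3^{16m+48}\,b_m,\qquad e_{m+6}=3^{16m+56}\,e_m.$$

*Proof.* Extend the pattern to all $I,J\in\mathbb Z$. Then $Z_k[I,J]$ depends only on $k$ and $t=I+J$. Call it $F(1-t,\,t+2k-4)$. Equation (5) becomes
$$F(i,j)F(i-2,j-2)=F(i-2,j)F(i,j-2)+\varepsilon_i\varepsilon_jF(i-1,j-1)^2$$
for odd $i+j\ge-1$, with $F=1$ when $i+j\in\{-5,-3\}$. By induction, $F(i,j)=F(j,i)$ and $F(i+10,j)=F(i,j+10)$.

Put $G(i,j)=F(2i,2j+1)$. Let $\chi_i$ be $1$ if $i\equiv0,1\pmod5$ and $0$ otherwise. Then $M(B_n)=G(n-2,0)$ and $G(i+5,j)=G(i,j+5)$. Moreover,
$$G(i,j)G(i-1,j-1)=G(i-1,j)G(i,j-1)+\chi_i\chi_j\,G(j,i-1)^2\tag{6}$$
for $i+j\ge-1$, with $G=1$ when $i+j\in\{-3,-2\}$.

If $\chi_i=0$, then (6) shows that $G(i,j)/G(i-1,j)$ does not depend on $j$, so it equals $1$. Likewise $G(i,j)=G(i,j-1)$ if $\chi_j=0$.

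For $m\ge0$, consider the matrix $\Gamma_m=(G(5m+i,j))_{-1\le i,j\le1}$. By the previous paragraph and periodicity, the first row and column of $\Gamma_{m+1}$ are the last row and column of $\Gamma_m$. The first row and column of $\Gamma_0$ consist of ones. So we may write
$$\Gamma_m=\begin{pmatrix}c_m&b_m&c_{m+1}\\ d_m&e_m&d_{m+1}\\ c_{m+1}&b_{m+1}&c_{m+2}\end{pmatrix},\qquad b_0=c_0=c_1=d_0=1,$$
and $M(B_n)$ equals $b_m$ or $e_m$ as stated.

Apply (6) at $(5m+i,j)$ for $i,j\in\{0,1\}$, using $G(j,5m+i-1)=G(5m+j,i-1)$:
$$\begin{aligned}e_mc_m&=d_m(b_m+d_m),& b_{m+1}d_m&=e_m(e_m+c_{m+1}),\\ d_{m+1}b_m&=c_{m+1}(e_m+c_{m+1}),\qquad& c_{m+2}e_m&=b_{m+1}(b_{m+1}+d_{m+1}).\end{aligned}$$
These four equations determine all the terms:

| $m$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $c_m$ | $1$ | $1$ | $3^3$ | $2\cdot3^8$ | $2\cdot3^{16}$ | $3^{27}$ | $3^{40}$ | $3^{56}$ |
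| $b_m$ | $1$ | $2\cdot3$ | $2\cdot3^5$ | $3^{12}$ | $3^{21}$ | $3^{33}$ | $3^{48}$ | |
| $d_m$ | $1$ | $3$ | $3^5$ | $3^{12}$ | $2\cdot3^{21}$ | $2\cdot3^{33}$ | $3^{48}$ | |
| $e_m$ | $2$ | $3^3$ | $3^8$ | $3^{16}$ | $3^{27}$ | $2\cdot3^{40}$ | | |

Multiply $c_m$ by $3^{16m+40}$, both $b_m$ and $d_m$ by $3^{16m+48}$, and $e_m$ by $3^{16m+56}$. This preserves the four equations and sends $(b_0,c_0,c_1,d_0)$ to $(b_6,c_6,c_7,d_6)$. It therefore coincides with the shift $m\mapsto m+6$. ∎
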